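\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\bP}{\operatorname{bP}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\newtheorem*{nthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[Four squares and mapping class groups]{Four squares and the failure of residual finiteness\\ for high-dimensional mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krannich and Randal-Williams found simply connected high-dimensional manifolds whose mapping class groups are not residually finite, by comparing these groups with Deligne's extensions of $\Sp_{2g}(\bfZ)$. We give a direct proof of their theorem, based on one relation between two diffeomorphisms and on Lagrange's four-square theorem. It uses neither Deligne's theorem, nor the congruence subgroup property, nor any group cohomology.
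\end{abstract}

\maketitle

By a theorem of Sullivan \cite[Theorem 13.3]{Sullivan}, the mapping class group of a closed simply connected high-dimensional manifold differs from an arithmetic group only by finite kernels and finite index. Krannich and Randal-Williams \cite{KRW} showed that the finite kernels matter. Arithmetic groups are \emph{residually finite}, meaning that their finite quotients detect all nontrivial elements, whereas the mapping class group of $W_g=\sharp^g S^n\times S^n$ fails to be so when $n\equiv5\Mod{8}$ and $g\ge5$.

Their proof has two deep ingredients. One is Deligne's theorem \cite{Deligne} on central extensions of $\Sp_{2g}(\bfZ)$, which rests on the congruence subgroup property and on the theory of central extensions of adelic groups. The other is the identification by Galatius and Randal-Williams \cite{GRW} of the mapping class group as a specific central extension, which rests on their work on moduli spaces of manifolds. The two are matched using Meyer's signature formula and the abelianisation of the theta subgroup. The second ingredient has since been reproved without moduli spaces \cite{Krannich}, and the first has other proofs \cite{FunarPitsch}, still by way of the congruence subgroup property. The later extensions of the result \cite{KKM,GR} follow the same route.

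In this note we dispense with both ingredients, and with the comparison between them. The argument also covers $g=4$.

\begin{nthm}
Let $n\equiv5\Mod{8}$ and $g\ge4$. Some nontrivial element of $\pi_0\Diff(W_g)$ is killed by every homomorphism to a finite group. In other words, this group is not residually finite.
\end{nthm}

We shall write down mapping classes $a$ and $b$ for which $(ab)^2=(ba)^2$ is the product of an involution and the Milnor sphere, so that $(ab)^4\neq1$. In any finite quotient, a quaternion supplies an element that inverts both $a$ and $b$ but commutes with $(ab)^2$, and this forces $(ab)^4=1$ there.

Apart from the $h$-cobordism theorem, Bott periodicity, and the isomorphism $\pi_0\Diff_\partial(D^{2n})\cong\Theta_{2n+1}$ with the group of homotopy spheres \cite{Smale,Cerf}, we quote two classical facts from topology. Both also underlie \cite{KRW}. Here and below, $n\equiv5\Mod{8}$ and $g\ge4$.
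\begin{enumerate}[label=(\roman*)]
\item\label{kreck} An orientation-preserving diffeomorphism of $W_g$ that acts trivially on $\oH_n(W_g)$ is isotopic to one supported in a disc. This is due to Kreck \cite[Theorem 2]{Kreck}, with \cite{Cerf} to pass from pseudoisotopy to isotopy: his obstruction has coefficients in the image of $\pi_n\SO(n)\to\pi_n\SO(n+1)$, which vanishes for our $n$.
\item\label{km} The signature of a compact parallelisable $(2n+2)$-manifold whose boundary is the standard sphere is divisible by $2^n-1$; see Kervaire--Milnor \cite[\S7]{KM}.
\end{enumerate}

\begin{nrem}
The element we exhibit is twice a generator of the group $\bP_{2n+2}\le\Theta_{2n+1}$. The longer route yields finer information than the Theorem asks for: the proof in \cite{KRW} shows that all of $\bP_{2n+2}$ dies in every finite quotient, and Krannich, Kupers, and Mezher \cite[Theorem 2.3]{KKM} extend this to all odd $n\ge3$ and $g\ge2$. We do not reprove these refinements.

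Several of our tools are borrowed. Detecting mapping classes by regluing a handlebody is standard, and features in \cite{KKM,GR}. The diffeomorphisms of handlebodies we use go back to Wall \cite{WallII}, and our signature calculation is an explicit instance of his non-additivity formula \cite{WallNA}. Using four squares to change the sign of a form modulo an integer is the idea of Zarhin's trick for abelian varieties \cite{Zarhin}.
\end{nrem}

\subsection*{Regluing the sphere}
Write $S^{2n+1}=V\cup V'$ as the standard union of two copies of $\natural^gS^n\times D^{n+1}$ meeting in $W_g$. Let $\Gamma=\pi_0\Diff^+(W_g)$ be the group of orientation-preserving mapping classes, $T\le\Gamma$ the kernel of its action on $\oH_n(W_g)$, and $\cH,\cH'\le\Gamma$ the subgroups of classes that extend over $V$ and $V'$ respectively. For $\phi\in\Gamma$, let $M_\phi$ be the oriented manifold obtained by gluing $x\in\partial V$ to $\phi(x)\in\partial V'$. Then $M_1=S^{2n+1}$ and
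\begin{equation}\label{equ:coset}
M_{h'\phi h}\cong M_\phi\qquad\text{for }h\in\cH\text{ and }h'\in\cH'.
\end{equation}

By \ref{kreck}, the map $\pi_0\Diff_\partial(D^{2n})\to T$ is onto. As any class in $\Gamma$ has a representative fixing the disc pointwise, $T$ is central. For $t$ supported in the disc, $M_t$ results from cutting $S^{2n+1}$ along this disc and regluing by $t$, which is the construction defining the isomorphism $\pi_0\Diff_\partial(D^{2n})\cong\Theta_{2n+1}$. Hence $t\mapsto M_t$ is an isomorphism $T\cong\Theta_{2n+1}$. Now \eqref{equ:coset} gives $T\cap\cH=T\cap\cH'=1$, so \emph{each of $\cH$ and $\cH'$ acts faithfully on $\oH_n(W_g)$}.

\subsection*{Diffeomorphisms of handlebodies}
The cores of $V$ and $V'$ form framed links $K=(K_1,\dots,K_g)$ and $K'=(K'_1,\dots,K'_g)$ of $n$-spheres in $S^{2n+1}$, each with zero linking matrix, and we orient them so that $\lk(K_i,K'_j)=\delta_{ij}$. Linking numbers are symmetric since $n$ is odd. Parallel copies of $K'_i$ and $K_i$ on $W_g$ give a symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$ of $\oH_n(W_g)$, in which the $e_i$ span the kernel of the map to $\oH_n(V)$ and the $f_i$ that of the map to $\oH_n(V')$.

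An orientation-preserving diffeomorphism $\phi$ of $V$ therefore acts on $\oH_n(W_g)$ by a matrix $\left(\begin{smallmatrix}R^{-\top}&S\\0&R\end{smallmatrix}\right)$. Linking a class in $\oH_n(W_g)$ with $K_i$ reads off its $e_i$-coordinate, so
\begin{equation}\label{equ:link}
\text{the framed link $\phi(K)$ has homology classes $Rf_i\in\oH_n(V)$ and linking matrix $R^\top S$.}
\end{equation}
These data thus determine the action of $\phi$. The same holds for $V'$ and $K'$, with the roles of the $e_i$ and $f_i$ exchanged.

Conversely, take any framed link of $g$ spheres in the interior of $V$ whose classes form a basis of $\oH_n(V)$. Joining the tubular neighbourhoods of its components by thickened arcs gives an orientation-preserving embedding $V\hookrightarrow\operatorname{int}(V)$ that takes $K$ to this link and is a homology isomorphism. Its complement is simply connected by general position, so is an $h$-cobordism by excision and duality, and hence a collar. The embedding is thus isotopic to a diffeomorphism of $V$, and the isotopy changes neither homology classes nor linking numbers. We apply this to two modifications of $K$, writing $E_{ij}$ for the matrix units.
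\begin{itemize}
\item Replace $K_j$ by its framed connected sum with a parallel copy of $K_i$, for $i\ne j$. The linking matrix remains zero, so $R=I+E_{ij}$ and $S=0$.
\item Replace $K_j$ by its framed connected sum with a small zero-framed meridian of $K_i$, where $i=j$ is allowed. The homology classes are unchanged, so $R=I$, and bilinearity of linking numbers gives $S=E_{ij}+E_{ji}$.
\end{itemize}
The matrices $I+E_{ij}$ generate $\SL_g(\bfZ)$, and the $E_{ij}+E_{ji}$ generate the additive group of \emph{even} matrices, that is, symmetric integral matrices with even diagonal. Arguing in the same way for $V'$, we obtain for every even $X$ and every $A\in\SL_g(\bfZ)$ unique classes $u(X)\in\cH$, $v(X)\in\cH'$, and $m(A)\in\cH$ acting on homology by
\[
\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad
\begin{pmatrix}I&0\\X&I\end{pmatrix},\qquad\text{and}\qquad
\begin{pmatrix}A&0\\0&A^{-\top}\end{pmatrix}
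\]
respectively. The last matrix is also realised by an element of $\cH'$. This differs from $m(A)$ by an element of the central subgroup $T$, so $m(A)$ normalises $\cH'$ as well as $\cH$. Since relations within $\cH$ or within $\cH'$ can be checked on homology, the maps $u$, $v$, and $m$ are homomorphisms, and
\begin{equation}\label{equ:conj}
m(A)\,u(X)\,m(A)^{-1}=u(AXA^\top),\qquad m(A)\,v(X)\,m(A)^{-1}=v(A^{-\top}XA^{-1}).
\end{equation}

\subsection*{The Milnor sphere}
Consider the even matrices
\[
B=\begin{pmatrix}2&1&1&1\\1&2&0&0\\1&0&2&0\\1&0&0&2\end{pmatrix}\qquad\text{and}\qquad
C=2B^{-1}=\begin{pmatrix}4&-2&-2&-2\\-2&2&1&1\\-2&1&2&1\\-2&1&1&2\end{pmatrix}.
\]
Here $B$ is the Gram matrix of the positive definite form $2\operatorname{Re}(x\bar y)$ on the ring of Hurwitz quaternions, in the basis $\frac12(1+\mathbf i+\mathbf j+\mathbf k),\mathbf i,\mathbf j,\mathbf k$. We enlarge even $4\times4$ matrices to size $g$ by zeros, and elements of $\SL_4(\bfZ)$ by the identity. Set
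\[
a=u(B),\qquad b=v(-C),\qquad \iota=m(-I_4).
\]
The class $\iota$ is an involution that commutes with $m(\SL_4(\bfZ))$, and by \eqref{equ:conj} with $a$ and $b$. On the span of $e_1,\dots,e_4,f_1,\dots,f_4$ the product $ab$ acts by $\left(\begin{smallmatrix}-I&B\\-C&I\end{smallmatrix}\right)$, whose square is $-I$, and it fixes the other basis vectors. So $(ab)^2=t\iota$ for some $t\in T$, and conjugating by $a^{-1}$ gives
\begin{equation}\label{equ:relation}
(ab)^2=(ba)^2=t\iota.
\end{equation}

We claim that $t^2\ne1$. Rewriting \eqref{equ:relation} as $ab=b^{-1}\cdot t\cdot\iota a^{-1}$, we see from \eqref{equ:coset} that $M_t\cong M_{ab}$, and we shall find a parallelisable manifold with this boundary. Choose diffeomorphisms $\alpha$ of $V$ and $\beta$ of $V'$ extending $a=u(B)$ and $b^{-1}=v(C)$. Take three copies $D_-,D_0,D_+$ of $D^{2n+2}$, each with boundary $V\cup V'$, and form
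\[
P=D_-\cup_\beta D_0\cup_\alpha D_+
\]
by gluing $V\subset D_0$ to $V\subset D_+$ by $\alpha$, and $V'\subset D_0$ to $V'\subset D_-$ by $\beta$. We orient $P$ as $D_\pm$, and so oppositely to $D_0$. The boundary of $P$ consists of $V\subset D_-$ and $V'\subset D_+$ glued by $ab$, so it is $M_{ab}$. Collapsing $D_0$ shows that $P\simeq D_+/V\vee D_-/V'$ is homotopy equivalent to a wedge of $2g$ spheres of dimension $n+1$. As $\pi_n\SO=0$, the manifold $P$ is stably parallelisable, and so parallelisable since it has nonempty boundary.

A basis of $\oH_{n+1}(P)$ is given by classes $x_i$, formed from chains in $D_0$ and $D_+$ bounding $K_i$ and $\alpha(K_i)$, and classes $y_i$, formed from chains in $D_0$ and $D_-$ bounding $K'_i$ and $\beta(K'_i)$. The intersection number of two chains in a disc with disjoint boundaries in the sphere is the linking number of these boundaries. Denoting parallel copies by a tilde and using \eqref{equ:link}, we find
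\begin{align*}
x_i\cdot x_j&=\lk(\alpha K_i,\alpha\widetilde K_j)-\lk(K_i,\widetilde K_j)=B_{ij},\\
y_i\cdot y_j&=\lk(\beta K'_i,\beta\widetilde K'_j)-\lk(K'_i,\widetilde K'_j)=C_{ij},\\
x_i\cdot y_j&=-\lk(K_i,K'_j)=-\delta_{ij}.
\end{align*}
The intersection form of $P$ is therefore the sum of $g-4$ hyperbolic planes and the $8\times8$ matrix $\left(\begin{smallmatrix}B&-I\\-I&C\end{smallmatrix}\right)$. The latter is positive definite, because $B$ and its Schur complement $C-B^{-1}=B^{-1}$ are. So $P$ has signature $8$; that is, $M_t$ is the Milnor sphere. If $t^2$ were trivial, then $P\natural P$ would be a parallelisable manifold of signature $16$ with boundary $M_t\sharp M_t\cong S^{2n+1}$, contradicting \ref{km}. This proves the claim.

\subsection*{Proof of the Theorem}
Let $\pi\colon\Gamma\to F$ be a homomorphism to a finite group of order $N$. We show that $\pi(t^2)=1$.

By Lagrange's theorem there is a quaternion $q$ with integer coordinates and $q\bar q=2N-1$. Left multiplication by $q$ on the Hurwitz quaternions has an integral matrix $Q$ satisfying
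\[
\det Q=(2N-1)^2,\qquad Q^\top BQ=(2N-1)B,\qquad QCQ^\top=(2N-1)C,
\]
where the third equation follows by inverting the second. The group $\SL_4(\bfZ/2N)$ is generated by elementary matrices, so there is an $A\in\SL_4(\bfZ)$ with $A\equiv Q^\top\Mod{2N}$. It satisfies
\[
ABA^\top\equiv-B\quad\text{and}\quad A^{-\top}CA^{-1}\equiv-C\Mod{2N}.
\]
A symmetric matrix divisible by $2N$ is $N$ times an even matrix, so $u$ and $v$ send it to $N$th powers, which $\pi$ kills. By \eqref{equ:conj}, conjugation by $\pi(m(A))$ thus inverts both $\pi(a)$ and $\pi(b)$. On the other hand $m(A)$ commutes with $t\iota$, so \eqref{equ:relation} yields
\[
\pi(t\iota)=\pi\big(m(A)\,(ab)^2\,m(A)^{-1}\big)=\pi\big((a^{-1}b^{-1})^2\big)=\pi\big((ba)^2\big)^{-1}=\pi(t\iota)^{-1}.
\]
Hence $\pi(t^2)=\pi\big((t\iota)^2\big)=1$. The nontrivial element $t^2$ is therefore killed by every homomorphism from $\Gamma$ to a finite group, and in particular by every one that is defined on the larger group $\pi_0\Diff(W_g)$.\qed

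\end{document}
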